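\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,fullpage}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\d{\partial}
\def\eps{\varepsilon}
\def\CC{\mathcal{C}}
\def\EE{\mathcal{E}}
\def\PP{\mathcal{P}}
\def\RR{\mathcal{R}}
\def\mm{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title{The Characteristic Algebra Determines Legendrian Contact Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the characteristic algebra of a Legendrian knot, formed over $\Z/2$ with a noncommuting base point variable $t$, determines the Legendrian contact homology algebra and the Poincar\'e--Chekanov polynomials of every order. This proves the based form of a conjecture of Ng, without its hypothesis on the degrees of the generators. When $t=1$, we extend Ng's theorem from order two to order three, and we show that for general DGAs the conjecture fails in every higher order.
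\end{abstract}

\maketitle

\section{Introduction}

A knot in $\R^3$ is \emph{Legendrian} if the form $dz-y\,dx$ vanishes along it. Chekanov \cite{Che} and Eliashberg \cite{Eli} attached to such a knot a differential graded algebra (DGA), whose homology, the \emph{Legendrian contact homology}, does not change under Legendrian isotopy.

DGAs are hard to compare; for arbitrary semifree DGAs the problem is undecidable \cite{MR}. One therefore extracts simpler invariants. Chekanov used an augmentation to truncate the DGA, and obtained a \emph{Poincar\'e--Chekanov polynomial} of each order $n\geq 1$. Ng \cite{Ng} divided the DGA by the ideal which the boundaries generate, and obtained the \emph{characteristic algebra}.

The characteristic algebra has no differential, and we would like to know how much has been lost. Ng proved that its isomorphism class, together with the number of DGA generators in each degree, determines the polynomials of orders one and two. He conjectured the same for all orders \cite[\S3.2]{Ng}. Later, Civan, Etnyre, Koprowski, Sabloff and Walker \cite{CEKSW} recovered the higher-order polynomials from an $A_\infty$ structure, which does remember the differential. Dimitroglou Rizell \cite{DR} proved that the homology of a DGA injects into its characteristic algebra. This leaves open whether the image can be recognized there.

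The answers depend on the variable $t$ which records a base point on the knot. Ng's theorem and conjecture are stated with $t=1$. It has since become standard to keep $t$ as a generator which does not commute with the others \cite{EN,NRSSZ}; we call this the \emph{based} DGA.

Our main result, Theorem~\ref{thm:main}, says that the characteristic algebra $\CC$ of the based DGA of a knot determines the polynomials of that DGA in all orders. No count of generators is needed, and $\CC$ need only be known up to equivalence. Moreover, $\CC$ determines the whole homology algebra, by the formula
\[
H(A)=\{a\in\CC : \theta(a)=0 \text{ for every derivation } \theta\colon\CC\to\CC\otimes\CC \text{ with } \theta(t)=0\}.
\]

For $t=1$ we prove less. Ng's conjecture holds in order three for every DGA, and for knots the count of generators is again unnecessary (Theorem~\ref{thm:three}). For general DGAs, order three is the limit: a single pair of DGAs violates the conjecture in every order $n\geq4$ (Proposition~\ref{prop:counter}). That pair does not come from knots. We do not settle the remaining case, that of knots with $t=1$ and $n\geq4$.

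In Section~\ref{sec:der}, we single out a space of ``exact'' derivations of the characteristic algebra, and use duality to show that, for a knot, it can be read off from $\CC$ and $t$. In Section~\ref{sec:recover}, we recover the homology and the polynomials of any DGA from its exact derivations, and then treat $t=1$. Section~\ref{sec:ex} contains a vanishing result for Legendrian contact homology, and the counterexample.

\section{Derivations of the characteristic algebra}\label{sec:der}

Section~\ref{ssec:defs} fixes our conventions, and Section~\ref{ssec:exact} defines exact derivations for any DGA. In Section~\ref{ssec:knots}, we compute them for a Legendrian knot.

\subsection{DGAs and their invariants}\label{ssec:defs}

We work over $\F=\Z/2$. All objects are graded by a cyclic group, which for a knot $K$ is $\Z/2r(K)$. The Poincar\'e polynomial of a graded space $V$ is $\sum_i(\dim V_i)\lambda^i$.

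\begin{definition}
A \emph{based DGA} is a graded algebra $A=\F\langle t^{\pm1},a_1,\dots,a_k\rangle$, free except that $tt^{-1}=t^{-1}t=1$, with a differential $\d$ of degree $-1$. We require $\deg t=0$, $\d t=0$ and $\d a_i\in A_{i-1}$, where $A_j$ is the subalgebra generated by $t^{\pm1},a_1,\dots,a_j$. An \emph{unbased DGA} is defined in the same way, without $t$.
\end{definition}

\noindent
The word ``DGA'' covers both kinds, and the \emph{generators} are the $a_i$ and, if present, $t$. In the based DGA of an oriented knot, the $a_i$ are the crossings of the Lagrangian projection, ordered by the lengths of their Reeb chords. The differential counts immersed polygons, with a letter $t^{\pm1}$ wherever the boundary passes the base point \cite{EN}. Setting $t=1$ gives Chekanov's unbased DGA.

\begin{definition}
The \emph{characteristic algebra} of $A$ is $\CC=A/I$, where $I$ is the two-sided ideal generated by $\d A$. Two characteristic algebras are \emph{equivalent} if, after finitely many free homogeneous generators are adjoined to each, there is a graded algebra isomorphism between them, sending $t$ to $t$ in the based case.
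\end{definition}

\noindent
Ng also asks that the isomorphism be tame. We will not need this.

\begin{definition}
An \emph{augmentation} is a unital graded algebra map $\eps\colon\CC\to\F$. Let $M\subset A$ and $\mm\subset\CC$ be its kernels. The \emph{Poincar\'e--Chekanov polynomial of order $n$}, written $P_{\eps,n}$, is the Poincar\'e polynomial of the homology of $M/M^{n+1}$.
\end{definition}

\noindent
In the based case $t+1\in M$, so the polynomials of a knot's based DGA differ from those of its unbased DGA.

A \emph{stabilization} of $A$ adjoins generators $e_1,e_2$ with $\d e_1=e_2$. This adjoins the free generator $e_1$ to $\CC$. It changes neither the homology nor the polynomials. Indeed, after adding a constant to $e_1$ we may assume $\eps(e_1)=0$. The ideal $(e_1,e_2)$ is then contracted by Chekanov's homotopy $we_2w'\mapsto we_1w'$, $we_1w'\mapsto0$ (for $w\in A$), which preserves the powers of $M$.

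\subsection{Exact derivations}\label{ssec:exact}

Let $Y$ be a $\CC$-bimodule. The derivations $h\colon A\to Y$ form a complex $\Der(A,Y)$, with differential $h\mapsto h\d$. Its cycles are the derivations which vanish on $I$, that is, the derivations of $\CC$.

\begin{definition}
A derivation $\CC\to Y$ is \emph{exact} if it is a boundary in $\Der(A,Y)$. We write $N(Y)$ for the space of exact derivations, and $N=N(\CC\otimes\CC)$, where $\CC\otimes\CC$ has the outer bimodule structure.
\end{definition}

\begin{lemma}\label{lem:universal}
$N(Y)$ is spanned by the maps $\varphi\theta$, where $\theta\in N$ and $\varphi\colon\CC\otimes\CC\to Y$ is a bimodule map.
\end{lemma}

\begin{proof}
A derivation of $A$ may take arbitrary values on the generators. For a generator $g$, let $h_g\colon A\to\CC\otimes\CC$ send $g$ to $1\otimes1$ and the other generators to $0$. Any $h\in\Der(A,Y)$ equals $\sum_g\varphi_gh_g$, where $\varphi_g(1\otimes1)=h(g)$. Now compose with $\d$.
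\end{proof}

We also recall the standard resolution of $A$. Let $\Omega$ be the kernel of the multiplication $A\otimes A\to A$, and let $\delta a=a\otimes1+1\otimes a$. Then $\delta\colon A\to\Omega$ is the universal derivation, and $\Omega$ is a free bimodule on the elements $\delta g$, for $g$ a generator. Let $\RR$ be the mapping cone of $\Omega\to A\otimes A$. It is free on $e=1\otimes1$ and the $\delta g$, with
\[
\d e=0,\qquad \d(\delta g)=\delta(\d g)+ge+eg,
\]
and it is a semifree bimodule resolution of $A$. For an $A$-bimodule $\EE$, write $\overline{\EE}=\CC\otimes_A\EE\otimes_A\CC$.

\begin{lemma}\label{lem:surj}
Every cycle in $\overline{\RR}$ is homologous to an element of $\CC e\CC$.
\end{lemma}

\begin{proof}
The $\overline\Omega$-component of a cycle lies in the kernel of $\overline\Omega\to\CC\otimes\CC$. By the universal property, the quotient of $\overline\Omega$ by the image of $\delta I$ is the kernel of the multiplication $\CC\otimes\CC\to\CC$. So the kernel of $\overline\Omega\to\CC\otimes\CC$ is the image of $\delta I$. This image is spanned by the elements $a\,\delta(\d b)\,c$, which are boundaries in $\overline\Omega$. We can therefore remove the $\overline\Omega$-component by adding a boundary.
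\end{proof}

\subsection{Exact derivations for knots}\label{ssec:knots}

Since $\d t=0$, an exact derivation vanishes on $t$. For knots, the converse holds.

\begin{proposition}\label{prop:exact}
Let $A$ be the based DGA of a Legendrian knot, stabilized any number of times. Then $N$ consists of all derivations $\theta\colon\CC\to\CC\otimes\CC$ with $\theta(t)=0$.
\end{proposition}

The geometric input is Sabloff duality \cite{Sab}, in a form which retains both $t$ and the bimodule structure. Legout \cite{Leg} proved a bimodule duality for $t=1$. A version with $t$ has been announced by Dimitroglou Rizell and Legout (see \cite{MS}), and related relative Calabi--Yau structures are constructed in \cite{Chen,KL,MS}. We derive the statement we need by the two-copy argument of \cite{Sab} and \cite[\S5.1.2]{NRSSZ}. Gradings play no part in it.

\begin{lemma}\label{lem:duality}
Let $A$ be the based DGA of a Legendrian knot. There are a contractible dg bimodule $\EE$ and dg sub-bimodules $\PP\subset\PP'\subset\EE$, all free on nested sets of generators, such that:
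\begin{enumerate}
\item $\EE/\PP\cong\RR$, with $\PP'/\PP$ corresponding to $AeA$;
\item $\overline{\PP'}\cong\Der(A,\CC\otimes\CC)$, with $\overline{\PP}$ corresponding to the derivations which vanish on $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the knot $K_2$. Let $f$ be a small positive Morse function on $K_2$ with one maximum and one minimum, which closely follow the base point in that order. Let $K_1$ be the push-off of $K_2$ by the $1$-jet of $f$, and let $L_+=K_1\cup K_2$. The crossings of each component with itself generate a copy of $A$. The \emph{mixed} crossings are $c$ and $d$, at the maximum and minimum of $f$, and two crossings $q_i,p_i$ near each $a_i$. The component $K_1$ is on top at $c,d,q_i$ and underneath at $p_i$.

The DGA of $L_+$ is computed in \cite[Proposition 4.14]{NRSSZ}. If we keep only the terms with exactly one mixed letter, the formula there reads
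\[
\d d=0,\qquad \d(tc)=td+dt,\qquad \d q_i=\delta(\d a_i)+a_id+da_i,
\]
where $\delta$ is the derivation with $\delta a_j=q_j$ and $\delta t=tc$. Thus $d,c,q_i$ span a copy of $\RR$, with $e=d$.

Translating $K_1$ in the $z$ direction does not change the planar diagram. Move it down slightly, to obtain a link $L_-$ in which $K_2$ is a small positive push-off of $K_1$. Now $K_2$ is on top at $c,d,p_i$, and the maximum and minimum have traded places. The same formula applies once we reverse the orientation and slide the base points past $c$ and $d$. These changes invert $t$ and multiply $c$ and $d$ by powers of $t$. Hence, in $L_-$, the crossings $c,d,p_i$ span a copy of $\RR$, in which they correspond to $e,\delta t,\delta a_i$ up to powers of $t$.

Finally, move $K_1$ far up, to obtain a link $L_\infty$ in which $K_1$ is on top at every mixed crossing. Let $\EE$ be the $A$-bimodule generated by the mixed crossings of $L_\infty$. Its differential counts polygons with one positive mixed corner, one negative mixed corner, and any number of negative unmixed corners. We can remove all mixed crossings by translating $K_1$ in the $x$ direction. Since the invariance of the DGA respects the link grading \cite{Mi,NRSSZ}, the bimodule $\EE$ is acyclic. It is semifree, and hence contractible.

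The chord lengths in $L_\infty$ satisfy $\ell(p_i)<\ell(d)<\ell(c)<\ell(q_j)$. So the $p_i$ generate a dg sub-bimodule $\PP$, and the $p_i$ and $d$ generate another, $\PP'$. The differential of $\EE/\PP$ counts polygons whose mixed corners are among $d,c,q_i$. These crossings are the same in $L_\infty$ as in $L_+$, which proves (1).

The differential of $\PP'$ counts polygons whose mixed corners are among $d,p_i$. These crossings are switched in $L_-$, so their positive and negative quadrants are exchanged. If $b,b'$ are among them, a polygon contributes $v\,b\,u$ to $\d b'$ in $L_\infty$ exactly when it contributes $u\,b'\,v$ to $\d b$ in $L_-$. Therefore $\PP'$ is the bimodule dual of $\RR/AeA\cong\Omega$, with $p_i$ dual to $\delta a_i$. This proves (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Suppose first that $A$ has not been stabilized. A derivation $\theta$ of $\CC$ with $\theta(t)=0$ is a cycle in $\overline\PP$. Since $\overline\EE$ is acyclic, $\theta=\d\eta$ for some $\eta\in\overline\EE$. The image of $\eta$ in $\overline\RR$ is a cycle. By Lemma~\ref{lem:surj}, we may add a boundary to $\eta$ so that $\eta\in\overline{\PP'}$. Thus $\theta$ is a boundary in $\Der(A,\CC\otimes\CC)$.

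Now suppose the proposition holds for $A$, and let $\CC'$ be the characteristic algebra of a stabilization. Let $\theta\colon\CC'\to\CC'\otimes\CC'$ be a derivation with $\theta(t)=0$. Since $\CC'\otimes\CC'$ is a free $\CC$-bimodule, the restriction of $\theta$ to $\CC$ has the form $h\d$. Extending $h$ by $h(e_1)=0$ and $h(e_2)=\theta(e_1)$ gives $\theta=h\d$.
\end{proof}

\section{Recovering invariants from the characteristic algebra}\label{sec:recover}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $A$ be the based DGA of a Legendrian knot, with characteristic algebra $\CC$.
\begin{enumerate}
\item The map $H(A)\to\CC$ is an isomorphism onto the common kernel of all derivations $\theta\colon\CC\to\CC\otimes\CC$ with $\theta(t)=0$.
\item Let $A'$ be the based DGA of another Legendrian knot, whose characteristic algebra is equivalent to $\CC$. Then $H(A)\cong H(A')$ as graded algebras. Furthermore, for each augmentation $\eps$ of $A$, there is an augmentation $\eps'$ of $A'$ such that $P_{\eps,n}=P_{\eps',n}$ for all $n\geq1$.
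\end{enumerate}
\end{theorem}

Sections~\ref{ssec:modules}--\ref{ssec:poly} apply to any DGA, based or not. The idea is to replace $A$ and its truncations by modules with zero differential, which are modules over $\CC$, and to check that the replacement uses only $\CC$ and $N$. Section~\ref{ssec:unbased} discusses what can be said for $t=1$ without knowing $N$.

\subsection{Modules with zero differential}\label{ssec:modules}

A \emph{module} is a left dg module over $A$, and $D(A)$ is the derived category. The modules with zero differential are exactly the graded $\CC$-modules.

Any module $X$ has the semifree resolution $\RR\otimes_AX$. Consequently, a morphism $X\to X'$ in $D(A)$ is represented by a chain map $f\colon X\to X'$ of degree $0$ and a derivation $h\colon A\to\Hom(X,X')$ of degree $1$ satisfying
\begin{equation}\label{eq:morphism}
af+fa=[\d,h(a)]+h(\d a)\qquad(a\in A),
\end{equation}
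and every such pair defines a morphism. When both differentials vanish, we obtain the following.

\begin{lemma}\label{lem:realize}
A graded linear map $f\colon X\to X'$ between $\CC$-modules is induced by a morphism in $D(A)$ if and only if the derivation $a\mapsto af+fa$ is exact.
\end{lemma}

The next lemma is the usual construction of homotopic DGA maps, and the one after it is a version for modules of Kadeishvili's minimal model theorem \cite{Kad}.

\begin{lemma}\label{lem:gauge}
Let $\rho\colon A\to\End(X)$ be a module. For each generator $g$, choose $h(g)\in\End(X)$ of degree $\deg g+1$. Define an algebra map $\rho'$, and extend $h$ to $A$, recursively by
\[
\rho'(g)=\rho(g)+[\d,h(g)]+h(\d g),\qquad h(ab)=\rho'(a)h(b)+h(a)\rho(b),
\]
assuming in the based case that $\rho'(t)$ is invertible. Then $(X,\rho')$ is a module, and $(1,h)$ is an isomorphism $(X,\rho)\to(X,\rho')$ in $D(A)$.
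\end{lemma}

\begin{proof}
Suppose that $\rho'$ commutes with the differentials on $A_{i-1}$. Then both sides of $\rho'+\rho=[\d,h]+h\d$ are derivations on $A_{i-1}$. They agree on generators, and hence everywhere. Applying this to $\d a_i$ gives
\[
[\d,\rho'(a_i)]=\rho(\d a_i)+[\d,h(\d a_i)]=\rho'(\d a_i).
\]
By induction, $\rho'$ is a module structure and \eqref{eq:morphism} holds with $f=1$.
\end{proof}

\begin{lemma}\label{lem:minimal}
Every module is isomorphic in $D(A)$ to a $\CC$-module.
\end{lemma}

\begin{proof}
As a complex, write $X=H\oplus X'$, where $H$ has zero differential and $X'$ is contractible. Then $\End(X)$ is the direct sum of its diagonal part and a contractible off-diagonal part. We use Lemma~\ref{lem:gauge} to make the action diagonal.

In the based case, choose $h(t)$ so that $\rho'(t)$ is the sum of the automorphism which $t$ induces on $H$ and the identity of $X'$. Suppose that $\rho'$ is diagonal on $A_{i-1}$, and put $b=\rho(a_i)+h(\d a_i)$. Then $[\d,b]=\rho'(\d a_i)$ is diagonal, so the off-diagonal part of $b$ is a cycle. Choose $h(a_i)$ to bound it; then $\rho'(a_i)$ is diagonal. At the end, $H$ is a direct summand of $(X,\rho')$ with acyclic complement.
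\end{proof}

\subsection{The homology}\label{ssec:homology}

The injectivity in the next result is due, for unbased DGAs, to Dimitroglou Rizell \cite{DR}, who used the weak division algorithm.

\begin{proposition}\label{prop:homology}
For any DGA, $H(A)\to\CC$ is injective, and its image is the common kernel of the derivations in $N$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:minimal}, the module $A$ is isomorphic in $D(A)$ to a $\CC$-module $U$. Let $u\in U$ correspond to $1$. Then $z\mapsto zu$ is a bijection $H(A)\to U$. It factors through $\CC$, which proves injectivity.

An exact derivation $h\d$ vanishes on cycles. Conversely, suppose that $a\in\CC$ is killed by $N$. By Lemma~\ref{lem:universal}, $a$ is killed by every exact derivation. Write $au=zu$ with $z\in H(A)$. The composite $U\cong A\to\CC$ in $D(A)$ induces a linear map $f\colon U\to\CC$ with $f(u)=1$. By Lemma~\ref{lem:realize}, $f$ commutes with the actions of $a$ and $z$. Hence $a=f(au)=f(zu)=z$ in $\CC$.
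\end{proof}

\subsection{The polynomials of all orders}\label{ssec:poly}

\begin{proposition}\label{prop:poly}
Let $A$ and $A'$ be DGAs, and suppose that a graded isomorphism $\CC\cong\CC'$ carries $N$ to $N'$ and an augmentation $\eps$ to $\eps'$. Then $P_{\eps,n}=P_{\eps',n}$ for all $n$.
\end{proposition}

The proof builds the truncations $A/M^n$ one step at a time, and we begin by describing the step. Fix $\eps$, and use it to regard $\F$ as a module. A \emph{pointed module} is a module $X$ with a cycle $v$ of degree $0$. Two pointed modules are \emph{equivalent} if an isomorphism in $D(A)$ matches the homology classes of their marked cycles. Define
\[
T(X)=\bigl(A\oplus(M\otimes_AX)\bigr)\big/\{(m,m\otimes v):m\in M\},
\]
pointed by $1$. As a complex, $T(X)=\F\oplus(M\otimes_AX)$. In particular,
\begin{equation}\label{eq:step}
T(A/M^n)=A/M^{n+1}.
\end{equation}
There is a module map $\mu\colon T(X)\to X$ with $\mu(1)=v$ and $\mu(m\otimes x)=mx$. It satisfies
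\begin{equation}\label{eq:action}
m\tau=m\otimes\mu(\tau)\qquad(m\in M,\ \tau\in T(X)).
\end{equation}

The right module $M\cong\F\otimes_A\Omega$ is semifree of finite rank, so $M\otimes_A-$ preserves quasi-isomorphisms. Also, $T(X)$ is quasi-isomorphic to the cone of $M\to A\oplus(M\otimes_AX)$, and changing $v$ by a boundary changes this map by a homotopy. It follows that an equivalence between $X$ and $X'$ induces an equivalence between $T(X)$ and $T(X')$, and matches the images of $\mu$ in homology.

Now let $X$ be a finite-dimensional pointed $\CC$-module. Write $Z$ and $B$ for the cycles and boundaries in $T(X)$. Since $\mu(B)=0$, equation \eqref{eq:action} shows that $B$ is a submodule.

\begin{lemma}\label{lem:intrinsic}
The pointed $\CC$-module $T(X)/B$, its subspace $Z/B$, and the map $T(X)/B\to X$ induced by $\mu$ depend only on $\CC$, $N$, $\eps$ and $(X,v)$.
\end{lemma}

\begin{proof}
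For $a\in A$, $b\in M$ and $x\in X$, we have
\[
a(\d b)\otimes x=\d(ab\otimes x)+\d\bigl((a+\eps(a))\otimes bx\bigr).
\]
So $B$ is the image of $I\otimes X$, and $T(X)/B=\F\oplus(\mm\otimes_\CC X)$. The action and the map $\mu$ are given by the same formulas as before, with $\mm$ in place of $M$.

The complex dual to $M\otimes_AX$ is $\Der(A,\Hom(X,\F))$, under the pairing $\langle h,m\otimes x\rangle=h(m)(x)$. Hence $Z/B$ is the sum of $\F$ and the annihilator of $N(\Hom(X,\F))$. By Lemma~\ref{lem:universal}, this is determined by $N$.
\end{proof}

Call $X$ \emph{reduced} if $\mu(Z)=\mu(T(X))$. By Lemma~\ref{lem:intrinsic}, this condition depends on $A$ only through $\CC$, $N$ and $\eps$.

\begin{lemma}\label{lem:reduced}
Every finite-dimensional pointed $\CC$-module is equivalent to a reduced one.
\end{lemma}

\begin{proof}
Let $\rho$ be the action on $X$. Let $\varphi\colon X\to Q=X/\mu(Z)$ be the projection of vector spaces, and let $A$ act on $Q$ through $\eps$. The map $\varphi\mu\colon M\otimes_AX\to Q$ vanishes on cycles, so it factors through $\d$. In terms of derivations, this says that
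\[
\eps(a)\varphi+\varphi\rho(a)=\xi(\d a)
\]
for some derivation $\xi\colon A\to\Hom(X,Q)$ of degree $1$.

Choose a graded linear section $\sigma$ of $\varphi$, and apply Lemma~\ref{lem:gauge} with $h(g)=\sigma\xi(g)$. In the based case $\rho'(t)=\rho(t)$, which is invertible. We claim that $\varphi\rho'(a)=\eps(a)\varphi$ and $\varphi h(a)=\xi(a)$ for all $a$. If both hold for all words in the generators preceding $g$, then
\[
\varphi\rho'(g)=\varphi\rho(g)+\xi(\d g)=\eps(g)\varphi.
\]
This gives the first identity on the next subalgebra. There $\varphi h$ and $\xi$ are then derivations which agree on generators, which gives the second identity.

By the claim, $\rho'(M)X\subset\mu(Z)$. Also $v\in\mu(Z)$. Thus, for the new action, the whole image of $\mu$ lies in the old space $\mu(Z)$. That space is the image of $\mu$ in homology, which the equivalence $(1,h)$ does not change. So $(X,\rho')$ is reduced.
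\end{proof}

\begin{lemma}\label{lem:quotient}
If $X$ is reduced, then $Z/B$ has a graded complement $W$ in $T(X)/B$ on which $\mu$ vanishes. For any such $W$, the quotient $(T(X)/B)/W$ is a pointed $\CC$-module equivalent to $T(X)$.
\end{lemma}

\begin{proof}
Since $X$ is reduced, $Z+\ker\mu=T(X)$, so $W$ exists. Its preimage $\widetilde W\subset T(X)$ contains $B$, and is killed by $M$ because of \eqref{eq:action}. It is therefore a dg submodule. From $\widetilde W+Z=T(X)$ and $\widetilde W\cap Z=B$, we see that $\widetilde W$ is acyclic. Hence $T(X)\to T(X)/\widetilde W$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Identify $(\CC,N,\eps)$ with $(\CC',N',\eps')$. We construct finite-dimensional pointed $\CC$-modules $X_n$ which are equivalent both to $A/M^n$ over $A$ and to $A'/(M')^n$ over $A'$. Take $X_1=\F$.

Given $X_n$, use Lemma~\ref{lem:reduced} to replace it by a reduced module which is equivalent to it over $A$. By Lemmas~\ref{lem:universal} and~\ref{lem:realize}, the same linear isomorphism is also an equivalence over $A'$. So the new $X_n$ still has the required property.

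By Lemma~\ref{lem:intrinsic}, $X_n$ is reduced over $A'$ as well, and the data $T(X_n)/B$, $Z/B$ and $\mu$ are the same for $A$ and $A'$. We may thus use one complement $W$ for both. By Lemma~\ref{lem:quotient} and \eqref{eq:step}, the module $X_{n+1}=(T(X_n)/B)/W$ has the required property.

Finally, the Poincar\'e polynomial of $X_{n+1}$ equals both $1+P_{\eps,n}$ and $1+P_{\eps',n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Propositions~\ref{prop:exact} and~\ref{prop:homology}. For part (2), stabilize $A$ and $A'$ until their characteristic algebras are isomorphic by a map sending $t$ to $t$. This affects neither the homologies nor the polynomials. By Proposition~\ref{prop:exact}, the isomorphism carries $N$ to $N'$. Now apply Propositions~\ref{prop:homology} and~\ref{prop:poly}.
\end{proof}

\subsection{The case $\boldsymbol{t=1}$}\label{ssec:unbased}

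Propositions~\ref{prop:homology} and~\ref{prop:poly} apply to Chekanov's unbased DGA, but there we have no substitute for Proposition~\ref{prop:exact}. Without knowing $N$, we can still go one order further than \cite{Ng}. The \emph{degree distribution} of an unbased DGA is the polynomial $\gamma=\sum_i\lambda^{\deg a_i}$.

\begin{theorem}\label{thm:three}
Consider the set of triples $(P_{\eps,1},P_{\eps,2},P_{\eps,3})$ of an unbased DGA, as $\eps$ ranges over its augmentations.
\begin{enumerate}
\item This set is determined by the isomorphism class of $\CC$ and the degree distribution.
\item For the unbased DGAs of Legendrian knots, it is determined by the equivalence class of $\CC$ alone.
\end{enumerate}
\end{theorem}

Fix $\eps$, and let $h_j$ be the Poincar\'e polynomial of $\mm^j/\mm^{j+1}$. Neither $h_j$ nor $P_{\eps,n}$ changes when we pass to the $M$-adic completion. Call the completed DGA \emph{minimal} if $\d M\subset M^2$.

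\begin{lemma}\label{lem:three}
In the minimal case, put $v=h_1$ and $r=v^2-h_2$. Then
\begin{align*}
P_{\eps,1}&=v,\qquad P_{\eps,2}=v+v^2-(1+\lambda)r,\\
P_{\eps,3}&=v+v^2+v^3-(1+\lambda)(v^2+v^3-h_2-h_3-\lambda r^2).
\end{align*}
\end{lemma}

\begin{proof}
Let $V$ be spanned by generators lying in $M$, and write $\d=\d_2+\d_3+\cdots$, where $\d_jV\subset V^j$. Put $R=\d_2V$ and $L=V\cap\ker\d_2$. In $M/M^3$, both the space of boundaries and the image of $I$ equal $R$. So $R$ has polynomial $r$, and the first two formulas follow.

In $M/M^4$, let $B$ be the space of boundaries. The image of $I$ is $B+RV+VR$, and has polynomial $v^2+v^3-h_2-h_3$. It suffices to show that its quotient by $B$ has polynomial $\lambda r^2$.

The map $\d_2\colon RV+VR\to R\otimes R$ is onto, and we claim that its kernel is $\d_2(V^2)$. Indeed, $RV+VR=\d_2(V^2)+VR$, and the kernel of $\d_2$ on $VR$ is $LR=\d_2(LV)$. Next, $B\cap V^3=\d_3L+\d_2(V^2)$ is killed by $\d_2$, because $\d_2\d_3=\d_3\d_2$ on $V$. Therefore $B\cap(RV+VR)=\d_2(V^2)$. So $\d_2$, which has degree $-1$, identifies the quotient with $R\otimes R$.
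\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We first carry out the standard reduction to the minimal case. Choose homogeneous $u_i,w_j\in M$ such that the $u_i,\d u_i,w_j$ give a basis of $M/M^2$ and $\d w_j\in M^2$. They freely generate the completion. Let $J$ be the closed ideal generated by the $u_i$ and $\d u_i$; it is acyclic for the length-preserving part $\d_1$ of $\d$.

Write $\d w_j=F_j(w)+r_j$, with all $r_j\in J\cap M^p$ for some $p\geq2$. Since $\d^2w_j=0$, the length $p$ part of $r_j$ is a $\d_1$-cycle. It therefore equals $\d_1s_j$ for some $s_j\in J$ of length $p$, and replacing $w_j$ by $w_j+s_j$ increases $p$. In the limit, the $w_j$ generate a minimal DGA $A^0$, and the completion of $A$ is a stabilization of $A^0$.

Thus $A$ and $A^0$ have the same polynomials, and the completion of $\CC$ is obtained from the characteristic algebra of $A^0$ by freely adjoining the $u_i$. Put $u=\sum_i\lambda^{\deg u_i}$, and let $h_j^0$ be the polynomials $h_j$ for $A^0$. The Hilbert series of a free product gives
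\[
\Bigl(\sum_{j\geq0} h_j^0s^j\Bigr)^{-1}=\Bigl(\sum_{j\geq0} h_js^j\Bigr)^{-1}+us.
\]
By Lemma~\ref{lem:three}, it remains only to determine $u$. We have $h_1=P_{\eps,1}+u$ and $\gamma=h_1+\lambda^{-1}u$. The second equation proves (1).

For (2), it suffices to find $P_{\eps,1}$ from $(\CC,\eps)$, by a rule which is unaffected by adjoining free generators. Let $V$ and $R$ be as in Lemma~\ref{lem:three}, for $A^0$. Then $R$ is the kernel of $(\mm/\mm^2)^{\otimes2}\to\mm^2/\mm^3$. Let $S\subset\mm/\mm^2$ be the smallest subspace with $R\subset S\otimes S$. Adjoining free generators does not change $S$, and $S\subset V$.

The map $\d_2$ is dual to the cup product on the linearized cohomology $V^*$, so $(V/S)^*$ is the two-sided annihilator of this ring. The ring is nilpotent, since $\d a_i\in A_{i-1}$. By \cite[Theorem 1.3]{CEKSW}, there are a class $\kappa\in V$ of degree $1$ and a hyperplane in $V^*$, complementary to a class of degree $1$, on which the pairing $\langle\alpha\cup\beta,\kappa\rangle$ is nondegenerate. The annihilator is nonzero by nilpotence, and it meets this hyperplane trivially. So it is one-dimensional, in degree $1$. Hence $P_{\eps,1}$ is $\lambda$ plus the Poincar\'e polynomial of $S$.
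\end{proof}

\section{Applications}\label{sec:ex}

Our first example uses Theorem~\ref{thm:main} to compute the full Legendrian contact homology for a class of knots. The second shows that Theorem~\ref{thm:three}(1) cannot be improved.

\subsection{Example 1: knots with chords in degrees $\boldsymbol{0}$ and $\boldsymbol{1}$}

\begin{corollary}
Suppose that $r(K)=0$ and every Reeb chord of $K$ has degree $0$ or $1$. Then the homology of the based DGA of $K$ vanishes in every nonzero degree.
\end{corollary}

\begin{proof}
The chords $b_1,\dots,b_l$ of degree $1$ do not occur in the differential of any generator. So $\CC$ is obtained from its degree $0$ part $\CC_0$ by freely adjoining them. Let $\theta_i$ be the derivation which vanishes on $\CC_0$ and on $b_j$ for $j\neq i$, and sends $b_i$ to $1\otimes1$. Then $\theta_i(t)=0$.

The component of $\theta_i(a)$ in $\CC_0\otimes\CC$ recovers those terms of $a$ whose first letter of degree $1$ is $b_i$. Hence the common kernel of the $\theta_i$ is $\CC_0$, and Theorem~\ref{thm:main}(1) applies.
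\end{proof}

\noindent
This covers the usual closures of positive braids. The variable $t$ is essential here. For the standard unknot, $\d a=1+t$ and $\CC=\F[a]$, so the based homology is $\F$. When $t=1$, the characteristic algebra is the same, but the homology is $\F[a]$.

\subsection{Example 2: failure in orders $\boldsymbol{n\geq4}$}

Let $A$ be the free algebra on $p,q,r,w$ of degree $1$, on $e,e'$ of degree $3$, on $a,a',s$ of degree $4$, and on $f$ of degree $6$. Define two differentials by
\[
\begin{array}{llll}
\d a=p^2q, & \d e=qr, & \d s=rw^2, & \d f=p^2e+ar,\\[2pt]
\d'a'=p^2q, & \d'e'=qr, & \d's=rw^2, & \d'f=p^2e+ar,
\end{array}
\]
with all other generators closed. Both square to zero. The two DGAs have the same generators and the same ideal $I$. Each has exactly one augmentation, which sends all generators to $0$.

\begin{proposition}\label{prop:counter}
The DGAs $(A,\d)$ and $(A,\d')$ have different Poincar\'e--Chekanov polynomials in every order $n\geq4$.
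\end{proposition}

\begin{proof}
Assign to each monomial a word in $p,q,r,w$, by replacing $a$ and $a'$ with $p^2q$, $e$ and $e'$ with $qr$, $s$ with $rw^2$, and $f$ with $p^2qr$. Both differentials preserve this word, so $M/M^{n+1}$ splits into blocks.

We claim that on each block the rank of $\d$ is at least the rank of $\d'$. Replace the generators $a',e'$ by $a'+a$ and $e'+e$, which preserves blocks and lengths. Give $a,e,f$ weight $1$ and the other generators weight $0$. In the new generators, $\d$ is the sum of the weight-preserving map $\d'$ and a map which lowers weight. This proves the claim.

Now consider the block of $p^2qrw^{n-2}$. The monomials in it of length at most $n$ are
\[
fw^{n-2},\ asw^{n-4},\ a'sw^{n-4}\qquad\text{and}\qquad arw^{n-2},\ a'rw^{n-2},\ p^2qsw^{n-4}.
\]
The last three are cycles modulo $M^{n+1}$. Since $p^2ew^{n-2}\in M^{n+1}$, the differentials of the first three are
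\[
\begin{array}{c|ccc}
 & fw^{n-2} & asw^{n-4} & a'sw^{n-4}\\ \hline
\d & arw^{n-2} & arw^{n-2}+p^2qsw^{n-4} & a'rw^{n-2}\\
\d' & arw^{n-2} & arw^{n-2} & a'rw^{n-2}+p^2qsw^{n-4}.
\end{array}
\]
So $\d$ has rank $3$ on this block, while $\d'$ has rank $2$. The total homology of $M/M^{n+1}$ is therefore strictly larger for $\d'$ than for $\d$.
\end{proof}

The first-order polynomial of these DGAs violates Sabloff duality, so they do not come from knots. Any proof of Ng's conjecture for the unbased DGAs of knots must therefore use some geometric input, as the proof of Theorem~\ref{thm:main} does.

\end{document}
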